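\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\De}{\Delta}
\newcommand{\Da}{\Delta^{af}_+}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\na}{\mathfrak{n}^{af}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\T}{\otimes}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ch}{ch}

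\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Generalized Weyl modules by wall crossing]{Generalized Weyl modules and $q$-Whittaker functions by wall crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Feigin, Makedonskyi and Orr determined the structure of the generalized global Weyl modules and proved that their characters are the coefficients of the nonsymmetric $q$-Whittaker function. We give a short, uniform proof of both results. Crossing walls of alcoves bounds the characters from above. The error in this bound increases with the weight and tends to zero at infinity, so it vanishes. No dimension, character or freeness theorem for Weyl modules, classical or generalized, is assumed.
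\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, $\fg=\fn_-\oplus\fh\oplus\fn_+$ is a complex simple Lie algebra of rank $n$, with roots $\De=\De_+\sqcup\De_-$, Weyl group $W$, weight lattice $X$ and antidominant cone $X_-$. We work with modules over
\[
\na=\fn_+\T 1\ \oplus\ \fg\T t\C[t].
\]
Choose root vectors $x_\al\in\fg$ with $[x_\al,x_{-\al}]=\al^\vee$. For a real affine root $\be=\al+k\de$ put $\ov\be=\al$ and $x_\be=x_\al\T t^k$, and let $\Da$ be the set of those $\be$ with $x_\be\in\na$. Put $\ep(\al)=0$ for $\al\in\De_+$ and $\ep(\al)=1$ for $\al\in\De_-$. Then $\wh\al=\al+\ep(\al)\de$ is the lowest element of $\Da$ with real part $\al$.

For $\la=-\sum_i m_i\om_i\in X_-$ and $\si\in W$, the generalized global Weyl module $\W_{\si\la}$ of \cite{FMO} is the $\na$-module with one generator $u$ and the relations\footnote{The first family includes all powers of $t$, as in \cite[\S5.1]{FMO} and \cite{FKM}. The introduction of \cite{FMO} displays only the lowest ones.}
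\begin{equation}\label{E:def}
x_\be u=0\quad(\be\in\Da,\ \ov\be\in\si\De_-),\qquad
x_{\wh{\si\al}}^{\,1-\pair{\al^\vee}{\la}}u=0\quad(\al\in\De_+).
\end{equation}
Adding the relations $(\fh\T t\C[t])u=0$ gives the local module $W_{\si\la}$ of \cite{FM}. In graded characters, $u$ has weight $\si\la$ and $q$ records the degree in $t$. The highest weight algebra $A_{\si\la}=\U(\fh\T t\C[t])u$ is a quotient of $\U(\fh\T t\C[t])$. For $\si=\mathrm{id}$ these are the classical objects $\W(w_0\la)$, $W(w_0\la)$ and $A(w_0\la)$ of \cite{CP}, where $w_0\in W$ is the longest element.

Our purpose is to give a simpler proof of the two main theorems of Feigin, Makedonskyi and Orr.

\begin{mainthm}[\cite{FMO}]\label{T:A}
Let $\la=-\sum_i m_i\om_i\in X_-$ and $\si\in W$.
\begin{enumerate}
\item $\W_{\si\la}$ is a free $A_{\si\la}$-module, and its quotient by the augmentation ideal is $W_{\si\la}$.
\item $A_{\si\la}\simeq A(w_0\la)$ as graded algebras, for every $\si$.
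\item If $m_i>0$ and $\be=\wh{\si\al_i}$, then $u\mapsto x_{\de-\be}^{m_i}x_\be^{m_i}u$ defines an embedding $\W_{\si\la}\to\W_{\si\la}$. Its cokernel has a filtration with $\dim W(\om_i)$ subquotients, each isomorphic to $\W_{\tau(\la+\om_i)}$ for some $\tau\in W$.\footnote{This is the statement proved in \cite[\S3.4]{FMO}. In the introduction of that paper the source of the embedding is misprinted as $\W_{\si(\la+\om_i)}$; already for $\fsl_2$, the trivial module $\W_0$ does not embed in $\W_{-\om}=\C^2\T\C[t]$.}
\end{enumerate}
\end{mainthm}

The second theorem concerns the nonsymmetric $q$-Whittaker function of Cherednik and Orr \cite{CO}, which takes values in a vector space with basis $\{e_\si\}_{\si\in W}$. Its definition is recalled in \S\ref{S:whitt}.

\begin{mainthm}[\cite{FMO}]\label{T:B}
Let $\fg$ be simply-laced, with $(\al,\al)=2$ for $\al\in\De$. The series part of the nonsymmetric $q$-Whittaker function equals
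\[
\sum_{\la\in X_-}q^{(\la,\la)/2}Z^{-\la}\sum_{\si\in W}\ch\W_{\si\la}\,e_\si .
\]
\end{mainthm}

The proof in \cite{FMO} rests on two substantial results. One is the freeness of the classical global Weyl modules \cite{CP,CL,FL,N}. The other is the decomposition of the local modules $W_{\si\la}$ in \cite{FM}, which is obtained from separate computations for the algebras of rank two, from fusion products, and from the theorem of Chari and Ion \cite{CI} for fundamental weights. Kato \cite{K} gave another proof of freeness, through Demazure submodules of $\W(w_0\la)$ and semi-infinite Schubert varieties. His work also builds on the classical freeness theorem, as well as on global bases of extremal weight modules. See \cite{No} for the comparison with quantum affine algebras, and \cite{FKM,FKMO} for later developments.

We assume none of these results. Both theorems are deduced from the formula
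\begin{equation}\label{E:main}
\ch\W_{\si\la}=\frac{E^\si_\la(X;q,0)}{(q)_\la},\qquad (q)_\la=\prod_{i=1}^n\prod_{j=1}^{m_i}(1-q^j),
\end{equation}
where $E_\la^\si$ is a nonsymmetric Macdonald polynomial moved by a Hecke operator. We prove \eqref{E:main} directly, in two steps. First, we attach a module to each alcove and compare neighboring alcoves. This gives ``$\le$'' in \eqref{E:main}, and it also shows that the difference of the two sides, divided by $X^{\si\la}$, can only grow with the $m_i$. Second, we let all $m_i$ tend to infinity. The limit of the left side is given by the Poincar\'e--Birkhoff--Witt theorem, that of the right side by orthogonality, and the two limits agree. Hence the difference is always zero. The classical freeness theorem and the character formulas for local Weyl modules are obtained along the way.

The results that we do quote are the orthogonality and norms of Macdonald polynomials (\S\ref{SS:mac}), the combinatorial formula of Orr and Shimozono (Theorem~\ref{T:OS}), and Chevalley's theorem that Schubert varieties are nonsingular in codimension one, which we need in rank two only. For Theorem~\ref{T:A} we also use Garland's identity in $\U(\fsl_2[t])$.

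Our alcove modules are essentially the modules with characteristics of \cite{FM,FMO}, and the exact sequence of Proposition~\ref{P:wall} comes from those papers. What is new is its uniform proof and the passage to infinity, which replaces all lower bounds on characters. Lemma~\ref{L:two} adapts the description of sections on Schubert varieties by their orders along Schubert divisors, which underlies \cite{J,P} and \cite{CFL}. Bounding weights by their length is an idea from \cite{P,vdK}. A different use of Macdonald theory to turn character inequalities into equalities appears in the proofs of BGG reciprocity \cite{BBCKL,CI}.

Section~\ref{S:mac} contains what we need about Macdonald polynomials. Formula \eqref{E:main} and Theorem~\ref{T:A} are proved in \S\ref{S:weyl}, and Theorem~\ref{T:B} in \S\ref{S:whitt}. Section~\ref{S:A1} illustrates the argument for $\fsl_2$.

\section{Macdonald polynomials and alcoves}\label{S:mac}

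Here we write the right side of \eqref{E:main} as the solution of a recursion and find its limit. Until \S\ref{S:whitt}, $\fg$ is of arbitrary type.

\subsection{Notation}
Fix a $W$-invariant Euclidean norm on $X_\R=X\T\R$. Let $Q_+$ be the monoid generated by the simple roots $\al_1,\dots,\al_n$, let $2\rho$ be the sum of the positive roots, and let $\al_0=\de-\theta$ with $\theta$ the highest root. We put $X^\de=q$ and write $[X^\nu]f$ for the coefficient of $X^\nu$ in $f$, for $\nu\in X$.

In the ring $\Z[[X^{\al_0},\dots,X^{\al_n}]]$, inequalities and limits are taken coefficientwise. The \emph{height} of a monomial is its total degree in these $n+1$ variables, and the \emph{real part} of $q^kX^\nu$ is $\nu$. We write $\la\to\infty$ when $\la\in X_-$ and $\min_i m_i\to\infty$.

\subsection{Quantum Bruhat graph}
For $\si\in W$ and $\al\in\De_+$ let
\[
r(\si,\al)=\ell(\si s_\al)-\ell(\si)+\ep(\si\al)\pair{\al^\vee}{2\rho}.
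\]
The quantum Bruhat graph \cite{BFP} has an edge $\si\to\si s_\al$ exactly when $r(\si,\al)=1$. We put $\chi(\si,\al)=1$ in this case and $\chi(\si,\al)=0$ otherwise. The edge is called quantum if $\ep(\si\al)=1$.

\begin{lem}\label{L:qbg}
\begin{enumerate}
\item $\chi(\si,\al)=\chi(\si s_\al,\al)=1$ if and only if $\al$ is simple.
\item If $\chi(\si,\al)=0$, then a positive multiple of $\wh{\si\al}$ is the sum of two elements of $\Da$ whose real parts are linearly independent and lie in $\si\De_+$.
\end{enumerate}
\end{lem}

\begin{proof}
The set $I=\De_+\cap s_\al\De_-$ carries the involution $\eta\mapsto\eta'=-s_\al\eta$, whose only fixed point is $\al$. We have $\eta+\eta'=c_\eta\al$ with $c_\eta=\pair{\al^\vee}{\eta}\ge1$. Since $s_\al$ permutes $\De_+\setminus I$, we have $\pair{\al^\vee}{2\rho}=\sum_{\eta\in I}c_\eta$, and the formula $\ell(\si)=\sum_{\eta\in\De_+}\ep(\si\eta)$ gives
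\[
r(\si,\al)=\sum_{\eta\in I}r_\eta,\qquad r_\eta=1-\ep(\si\eta)-\ep(\si\eta')+c_\eta\,\ep(\si\al).
\]
Here $r_\al=1$. Every $r_\eta$ is nonnegative, because $\si\al$ is negative if $\si\eta$ and $\si\eta'$ both are. So $r(\si,\al)\ge1$, and (1) follows from $r(\si,\al)+r(\si s_\al,\al)=\pair{\al^\vee}{2\rho}$. If $\chi(\si,\al)=0$, then $r_\eta\ge1$ for some $\eta\ne\al$, and
\[
c_\eta\,\wh{\si\al}=\wh{\si\eta}+\bigl(\wh{\si\eta'}+(r_\eta-1)\de\bigr).\qedhere
\]
\end{proof}

\subsection{Nonsymmetric Macdonald polynomials}\label{SS:mac}
Let $\K=\Q(q,v)$ and let $*$ be the involution of the group algebra $\K[X]$ that inverts $q$, $v$ and all $X^\nu$. Cherednik's scalar product is
\[
\pair fg=\frac{[X^0](fg^*\Theta)}{[X^0]\Theta},\qquad
\Theta=\prod_{\be\in\Da}\frac{1-X^\be}{1-v^2X^\be},
\]
where $\Theta$ is expanded in powers of $q$ and $v$. It takes values in $\K$. For $\la\in X_-$ let $\Pi(\la)$ be the set of weights of the irreducible $\fg$-module with lowest weight $\la$. We use three standard facts; see \cite[Chapter 3]{Ch2} or \cite[Chapter 5]{M}.
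\begin{itemize}
\item[(M1)] The nonsymmetric Macdonald polynomials $E_\nu$, $\nu\in X$, are pairwise orthogonal, and $E_\nu\in X^\nu+\sum_{\mu<\nu}\K X^\mu$ for a partial order on $X$ such that $\{\mu:\mu\le\la\}=\Pi(\la)$ for $\la\in X_-$.
\item[(M2)] The operators $T_i=vs_i+\frac{v-v^{-1}}{X^{\al_i}-1}(s_i-1)$, $1\le i\le n$, are invertible, satisfy the braid relations and preserve the scalar product.
\item[(M3)] $\pair{E_\la}{E_\la}|_{v=0}=(q)_\la$ for $\la\in X_-$.
\end{itemize}
Let $T_\si$ be the product of the $T_i$ along a reduced word for $\si$, and put
\[
E^\si_\la=v^{-\ell(\si)}T_\si E_\la\qquad(\la\in X_-).
\]
Let $\mathcal V_\la$ be the span of the $X^\nu$, or equivalently of the $E_\nu$, with $\nu\in\Pi(\la)$. The polynomial $E_\la^\si$ reads off one coefficient on this space.

\begin{lem}\label{L:dual}
We have $E^\si_\la\in\mathcal V_\la$, $[X^{\si\la}]E^\si_\la=1$, and
\begin{equation}\label{E:dual}
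\pair{E^\si_\la}{g}=\pair{E_\la}{E_\la}\,\bigl([X^{\si\la}]g\bigr)^*\qquad(g\in\mathcal V_\la).
\end{equation}
Consequently
\begin{equation}\label{E:kernel}
\frac{E^\si_\la}{\pair{E_\la}{E_\la}}=\sum_{\nu\in W\la}\bigl([X^{\si\la}]E_\nu\bigr)^*\frac{E_\nu}{\pair{E_\nu}{E_\nu}}.
\end{equation}
\end{lem}

\begin{proof}
The exponents in $T_iX^\nu$ lie on the $\al_i$-string from $\nu$ to $s_i\nu$, so $T_i\mathcal V_\la=\mathcal V_\la$. Let $\mu\in W\la$ with $\pair{\al_i^\vee}{\mu}\le0$. As $s_i\mu$ is a vertex of the convex hull of $\Pi(\la)$, it can occur in $T_iX^\nu$, $\nu\in\Pi(\la)$, only for $\nu\in\{\mu,s_i\mu\}$. The formula for $T_i$ then gives $[X^{s_i\mu}]T_if=v[X^\mu]f$ for $f\in\mathcal V_\la$. By induction on $\ell(\si)$,
\[
[X^{\si\la}]T_\si f=v^{\ell(\si)}[X^\la]f\qquad(f\in\mathcal V_\la).
\]
This proves the first two claims. For $g=T_\si f$, (M2) and (M1) give
\[
\pair{E^\si_\la}{g}=v^{-\ell(\si)}\pair{E_\la}{f}=\pair{E_\la}{E_\la}\bigl(v^{\ell(\si)}[X^\la]f\bigr)^*,
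\]
which is \eqref{E:dual}. Now expand $E_\la^\si$ in the orthogonal basis $\{E_\nu\}$ of $\mathcal V_\la$. Since $X^{\si\la}$ occurs in $E_\nu$ only for $\nu\in W\la$, we get \eqref{E:kernel}.
\end{proof}

The next lemma allows us to set $v=0$. Such regularity is known \cite{I,CO,OS}, and linear algebra suffices to prove it. Let $\cO=\Q[[q,v]]$.

\begin{lem}\label{L:reg}
The coefficients of $E_\nu$, $E_\nu^*$ and $E_\la^\si$ lie in $\cO$, and $\pair{E_\nu}{E_\nu}$ is a unit of $\cO$.
\end{lem}

\begin{proof}
Modulo $(q,v)$ we have $\Theta\equiv\prod_{\al\in\De_+}(1-X^\al)$. So the Gram matrix of any finite set of monomials has entries in $\cO$ and is unitriangular modulo $(q,v)$. Its determinant is therefore a unit. Apply Cramer's rule to the systems $\pair{E_\nu}{X^\mu}=0$ and $\pair{X^\mu}{E_\nu}=0$, $\mu<\nu$, to get the claims for $E_\nu$ and $E_\nu^*$. The norm $\pair{E_\nu}{E_\nu}$ is the ratio of the Gram determinants of $\{X^\mu\}_{\mu\le\nu}$ and $\{X^\mu\}_{\mu<\nu}$. For $E_\la^\si$ use \eqref{E:kernel}.
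\end{proof}

\subsection{Orr--Shimozono formula}
The hyperplanes $\pair{\al^\vee}{x}=k$, with $\al\in\De_+$ and $k\in\Z$, cut $X_\R$ into alcoves. \emph{We only consider alcoves in the dominant chamber.} For such an alcove $C$, put $l_\al(C)=\lfloor\pair{\al^\vee}{x}\rfloor$, where $x\in C$. Let $C_0$ be the alcove with all $l_\al=0$. For $\la\in X_-$ let $C_\la=C_0-\la$, so that $l_\al(C_\la)=-\pair{\al^\vee}{\la}$.

A \emph{step} $C\to C'$ of type $(\al,k)$ is a pair of adjacent alcoves with $l_\al(C)=k$ and $l_\al(C')=k-1$. A \emph{gallery} is a sequence of consecutive steps. If $l_\al(C)\ge l_\al(C'')$ for all $\al\in\De_+$, then every shortest chain of adjacent alcoves from $C$ to $C''$ is a gallery, because it crosses only separating hyperplanes, once each.

Along a gallery ending at $C_0$, define polynomials in $X^{\al_0},\dots,X^{\al_n}$ by $p_\si(C_0)=1$ and, for each step $C\to C'$ of type $(\al,k)$,
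\begin{equation}\label{E:p}
p_\si(C)=p_\si(C')+\chi(\si,\al)\,X^{k\wh{\si\al}}\,p_{\si s_\al}(C').
\end{equation}

\begin{thm}[{\cite[Corollary 4.4]{OS}}]\label{T:OS}
For any gallery from $C_\la$ to $C_0$, we have $E^\si_\la(X;q,0)=X^{\si\la}p_\si(C_\la)$.
\end{thm}

This is the Ram--Yip formula \cite{RY} at $v=0$, written recursively. In the language of \cite{OS}, the gallery is a reduced expression of the translation $t_\la$, with one inversion $-\al^\vee+k\de$ for each step. Expanding \eqref{E:p} gives the sum over quantum alcove paths: a fold along an edge $\tau\to\tau s_\al$ adds $k\tau\al$ to the weight, and contributes $q^k$ if the edge is quantum.

Now put
\[
b_\si(C)=p_\si(C)\Big/\prod_{i=1}^n\prod_{j=1}^{l_{\al_i}(C)}(1-q^j),
\]
so that $X^{\si\la}b_\si(C_\la)$ is the right side of \eqref{E:main}. Then
\begin{equation}\label{E:b}
b_\si(C)=b_\si(C')+\chi(\si,\al)\,X^{k\wh{\si\al}}\,b_{\si s_\al}(C),
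\end{equation}
where the last alcove is now $C$. Indeed, by Lemma~\ref{L:qbg}(1), if $\al$ is not simple and $\chi(\si,\al)=1$, then $p_{\si s_\al}(C)=p_{\si s_\al}(C')$. If $\al$ is simple, then both edges exist, and $\wh{\si\al}+\wh{-\si\al}=\de$ gives $p_\si(C)-X^{k\wh{\si\al}}p_{\si s_\al}(C)=(1-q^k)p_\si(C')$.

\subsection{The limit}
Factor $\Theta|_{v=0}=\Theta^+_\si\Theta^-_\si$, where $\Theta_\si^\pm$ is the product of the $1-X^\be$ over $\be\in\Da$ with $\ov\be\in\si\De_\pm$. The following is an asymptotic formula of Harish-Chandra type (compare \cite{Ch3}).

\begin{prop}\label{P:limit}
$p_\si(C_\la)\to1/\Theta^+_\si$ as $\la\to\infty$.
\end{prop}

\begin{proof}
Let $\psi=p_\si(C_\la)\Theta^+_\si-1$. By Theorem~\ref{T:OS} and Lemma~\ref{L:dual}, all monomials of $\psi$ have real part in $\si Q_+\setminus\{0\}$, and
\[
X^{-\si\la}\,(E^\si_\la\Theta)|_{v=0}=\Theta^-_\si+\psi\,\Theta^-_\si .
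\]
Suppose $\psi\neq0$, and let $q^kX^{\si\ga}$ be a monomial of least height in $\psi$. It occurs in $\psi\Theta_\si^-$. It does not occur in $\Theta^-_\si$, whose real parts lie in $-\si Q_+$. Hence $\pair{E^\si_\la}{X^{\si(\la+\ga)}}\neq0$, and \eqref{E:dual} shows that $\la+\ga\notin\Pi(\la)$. As $\ga\in Q_+$, this means that $\la+\ga$ is not antidominant.

For fixed $\ga$ this is impossible once all $m_i$ are large, and there are only finitely many monomials of each height. So $\psi\to0$.
\end{proof}

\section{Generalized global Weyl modules}\label{S:weyl}

We now show that the modules obey \eqref{E:b}, at first as an inequality. All cyclic $\na$-modules below are graded by $\sum_{i=0}^n\Z_{\ge0}\al_i$, with the generator $u$ in degree zero. We write $[M]\in\Z[[X^{\al_0},\dots,X^{\al_n}]]$ for the Hilbert series, so that $\ch\W_{\si\la}=X^{\si\la}[\W_{\si\la}]$.

\subsection{Classical Weyl modules and rank one}
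We first recall why $\W_\la$ is the classical global Weyl module. Induce the character $\la$ of $\fh\oplus\fn_-[t]$ to $\fg[t]=\na\oplus\fh\oplus\fn_-$. As an $\na$-module, the result is given by the first family of relations in \eqref{E:def}, with $\si=\mathrm{id}$. The weight vectors $x_{\al_i}^{m_i+1}u$ are killed by $\fn_-$, so the $\na$-submodule they generate is stable under $\fg[t]$. The quotient is $\W(w_0\la)$, presented by its lowest weight vector. It is a sum of finite-dimensional $\fg$-modules, so the remaining relations \eqref{E:def} hold in it.

For $\al\in\De$ let $\fn_\al\subset\na$ be the subalgebra generated by the $x_\be$ with $\ov\be=\pm\al$.

\begin{lem}\label{L:one}
Let $u$ be a vector of degree zero in a graded $\na$-module. Suppose that $x_{\wh\al}^{\,l+1}u=0$ and that $x_\be u=0$ whenever $\ov\be=-\al$. Then:
\begin{enumerate}
\item the degrees occurring in $\U(\fn_\al)u$ have real part in $\{0,\al,\dots,l\al\}$;
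\item $(h\T t^j)\,x_{\wh\al}^{\,l}u=x_{\wh\al}^{\,l}\,(s_\al h\T t^j)u$ for $h\in\fh$ and $j\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
The algebra $\fn_\al$ is the algebra $\na$ of $\fsl_2$, with $x_{\wh\al}$ as $e\T1$. So we may replace $\U(\fn_\al)u$ by the global Weyl module of $\fsl_2[t]$ with lowest weight $-l$. Its weights are symmetric about $0$, which gives (1). On its lowest weight space, $e^l$ is a fixed multiple of the reflection operator, which gives (2) for $h=\al^\vee$. If $\al(h)=0$, then (2) is clear.
\end{proof}

\subsection{Rank two}
Let $\Phi_+$ be the positive roots of a semisimple Lie algebra of rank two, and let $\fm$ be the span of the positive root vectors $x_\be$. Fix a Euclidean norm invariant under its Weyl group, and a regular rational weight $\xi$. Put $a_\be=-\pair{\be^\vee}{\xi}$ and $S=\{\be\in\Phi_+:a_\be>0\}$. Call $\be\in S$ \emph{outer} if it lies on the boundary of the plane cone spanned by $S$.

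\begin{lem}\label{L:two}
Let $\U(\fm)u$ be a module graded by the root lattice, with $u$ in degree zero. Suppose that $x_\be u=0$ for $\be\in\Phi_+\setminus S$, and that $x_\be^mu=0$ for outer $\be$ and $m>a_\be$. Then every degree $\ga$ of $\U(\fm)u$ satisfies $|\xi+\ga|\le|\xi|$.
\end{lem}

\begin{proof}
Let $N=\exp\fm$ and let $T$ be the maximal torus of the simply connected group. Take a nonzero linear form $\varphi$ on the component of degree $\ga$, extended by zero, and put $f(g)=\varphi(gu)$. This is a polynomial function on $N$. It is nonzero because the powers of elements of $\fm$ span $\U(\fm)$. It has three properties:
\begin{itemize}
\item $f(sgs^{-1})=\ga(s)f(g)$ for $s\in T$;
\item $f(g\exp zx_\be)=f(g)$ for $\be\in\Phi_+\setminus S$;
\item $\deg_zf(g\exp zx_\be)\le a_\be$ for outer $\be$.
\end{itemize}
They persist when $(f,\xi,\ga)$ is replaced by $(f^m,m\xi,m\ga)$, so we may assume that $\xi$ is integral. We may also assume $S\ne\emptyset$, since otherwise $f$ is constant and $\ga=0$.

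Let $V$ be the irreducible representation with an extremal vector $y$ of weight $\xi$. By the second property, $F(cgy)=cf(g)$ is a well-defined regular function on the orbit $\C^*Ny$. The closure $Y$ of this orbit is the cone over a Schubert variety in the full flag variety. By Chevalley's theorem \cite{Che} (see also \cite[Theorem 3.2.2]{BK}), $Y$ is nonsingular in codimension one.

A reduced word in a dihedral group stays reduced after deleting a letter only if that letter is the first or the last. Hence the orbits of codimension one in $Y$ are the $\C^*Nx_\be^{a_\be}y$ with $\be$ outer. Every point of such an orbit has the form
\[
\lim_{z\to\infty}cz^{-a_\be}g\exp(zx_\be)\,y,
\]
and $F$ stays bounded along this curve by the third property. So $F$ has no pole along any divisor of $Y$. It is therefore regular on the normalization of $Y$, that is, integral over $\C[Y]$.

Choose an equation $F^m+c_1F^{m-1}+\dots+c_m=0$ over $\C[Y]$ which is homogeneous for $\C^*\times T$. Since $F$ has degree $1$ and transforms under $T$ by $\xi+\ga$, the function $c_j$ has degree $j$ and transforms by $j(\xi+\ga)$. Some $c_j$ is nonzero. Then $j(\xi+\ga)$ is a sum of $j$ weights of $V$, each of norm at most $|\xi|$.
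\end{proof}

The lemma will be used as follows. Take two elements of $\Da$ with linearly independent real parts. The real affine roots in the plane they span form a root system of rank two, which $\be\mapsto\ov\be$ embeds in $\De$. Those in $\Da$ form a positive system, and their root vectors span an algebra $\fm\subset\na$ as above. A regular rational $\xi\in X_\R$ is replaced by its orthogonal projection to the plane of the real parts. This changes neither $a_\be$ nor $|\xi+\ov\ga|^2-|\xi|^2$.

\subsection{Wall crossing}
For an alcove $C$ and $\si\in W$, let $M_\si(C)$ be the $\na$-module with generator $u$ and relations
\begin{equation}\label{E:M}
x_\be u=0\quad(\ov\be\in\si\De_-),\qquad x_{\wh{\si\eta}}^{\,l_\eta(C)+1}u=0\quad(\eta\in\De_+).
\end{equation}
Thus $M_\si(C_\la)=\W_{\si\la}$. Also $M_\si(C_0)=\C$, because the $x_{\wh\al}$, $\al\in\De$, generate $\na$.

Let $x\in X_\R$ be any point with $\lfloor\pair{\eta^\vee}{x}\rfloor=l_\eta(C)$ for all $\eta\in\De_+$, and let $\xi=-\si x$. For $m\ge1$, the inequality $|\xi+m\ov\ga|>|\xi|$ says that $m>-\pair{\ov\ga^\vee}{\xi}$. So by Lemma~\ref{L:one}(1), the relations \eqref{E:M} are equivalent to
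\begin{equation}\label{E:ball}
x_\ga^mu=0\quad\text{for all $\ga\in\Da$ and $m\ge1$ with $|\xi+m\ov\ga|>|\xi|$.}
\end{equation}
In particular, taking $x=-\la$, we see that $\W_{\si\la}$ depends only on the weight $\si\la$.

\begin{prop}\label{P:wall}
Let $C\to C'$ be a step of type $(\al,k)$ and let $\be=\wh{\si\al}$. There is an exact sequence
\[
M_{\si s_\al}(C)\xrightarrow{\ \iota_\si\ }M_\si(C)\longrightarrow M_\si(C')\longrightarrow0,\qquad \iota_\si(u)=x_\be^ku .
\]
If $\chi(\si,\al)=0$, then $\iota_\si=0$.
\end{prop}

\begin{proof}
By \eqref{E:M}, $M_\si(C')$ is the quotient of $M_\si(C)$ by the submodule generated by $x_\be^ku$. To construct $\iota_\si$, choose a rational point $x$ in the relative interior of the common facet of $C$ and $C'$. Then $M_\si(C)$ and $M_{\si s_\al}(C)$ are presented by \eqref{E:ball} for the regular weights
\[
\xi=-\si x\qquad\text{and}\qquad-\si s_\al x=\xi+k\ov\be,
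\]
which have the same norm. We must therefore show that in $M_\si(C)$
\[
x_\ga^mx_\be^ku=0\quad\text{whenever}\quad|\xi+k\ov\be+m\ov\ga|>|\xi| .
\]
If $\ov\ga=\pm\ov\be$, the inequality says that $k\pm m\notin[0,k]$, and we apply Lemma~\ref{L:one}(1). Otherwise we apply Lemma~\ref{L:two} to the plane spanned by $\be$ and $\ga$.

Now let $\chi(\si,\al)=0$, and put $\xi'=-\si x'$ for a rational point $x'\in C'$. The generator of $M_\si(C)$ satisfies the relations \eqref{E:ball} for $\xi'$, except possibly those with $\ov\ga=\ov\be$. Consider the plane spanned by the two roots from Lemma~\ref{L:qbg}(2), and the set $S$ attached to $\xi'$ in this plane. Both roots lie in $S$, so $\be$ lies in $S$ and is not outer. Thus Lemma~\ref{L:two} applies to $\xi'$. Since $k>\pair{\al^\vee}{x'}$, it gives $x_\be^ku=0$.
\end{proof}

\subsection{The character formula}

\begin{thm}\label{T:char}
For any gallery from $C$ to $C_0$ and any $\si$, we have $[M_\si(C)]=b_\si(C)$. In particular \eqref{E:main} holds. The map $\iota_\si$ of Proposition~\ref{P:wall} is injective whenever $\chi(\si,\al)=1$.
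\end{thm}

\begin{proof}
Along a gallery ending at $C_0$, put $d_\si(C)=b_\si(C)-[M_\si(C)]$. Then $d_\si(C_0)=0$. For a step $C\to C'$ of type $(\al,k)$, formula \eqref{E:b} and Proposition~\ref{P:wall} give
\begin{equation}\label{E:d}
d_\si(C)=d_\si(C')+\chi(\si,\al)\,X^{k\wh{\si\al}}\bigl(d_{\si s_\al}(C)+[\ker\iota_\si]\bigr).
\end{equation}
Suppose that $d_\si(C')\ge0$ for all $\si$. Since $X^{k\wh{\si\al}}$ has positive height, induction on height in \eqref{E:d} shows that $d_\si(C)\ge0$ for all $\si$, and then that $d_\si(C)\ge d_\si(C')$. When all $m_i$ are large, the given gallery from $C$ extends backwards to a gallery from $C_\la$. Therefore
\begin{equation}\label{E:squeeze}
0\le d_\si(C)\le d_\si(C_\la).
\end{equation}

Let $\la\to\infty$. The heights of the relations in the second family of \eqref{E:def} tend to infinity. Hence $[\W_{\si\la}]$ tends to the Hilbert series of the module defined by the first family alone. By the Poincar\'e--Birkhoff--Witt theorem, this series is
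\[
\frac{1}{\Theta^+_\si\prod_{j\ge1}(1-q^j)^n}.
\]
By Proposition~\ref{P:limit}, $b_\si(C_\la)$ has the same limit. So $d_\si(C_\la)\to0$, and \eqref{E:squeeze} forces $d_\si(C)=0$. Finally, every step begins some gallery ending at $C_0$, and \eqref{E:d} now gives the injectivity.
\end{proof}

\subsection{Structure theorems}\label{SS:struct}
This subsection is not needed for Theorem~\ref{T:B}. Let $H=\U(\fh\T t\C[t])$, with augmentation ideal $H_+$. The vectors $(h\T t^j)u\in M_\si(C)$ satisfy the relations \eqref{E:M}. This is clear for the first family. For the second it amounts to $x_\be^{\,l}x_{\be+j\de}u=0$, with $\be=\wh{\si\eta}$ and $l=l_\eta(C)$, which holds by Lemma~\ref{L:one}(1). So $H$ acts on $M_\si(C)$ by $\na$-endomorphisms, which we normalize by
\[
u\cdot(h\T t^j)=(\si h\T t^j)u .
\]
With this normalization, Lemma~\ref{L:one}(2) says that the maps $\iota_\si$ are $H$-linear. By the Poincar\'e--Birkhoff--Witt theorem, $uH$ is the sum of the components of $M_\si(C)$ whose degree has real part zero. The action of $H$ on $\W_{\si\la}$ factors through $uH=A_{\si\la}$.

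\begin{proof}[Proof of Theorem~\ref{T:A}]
We begin with (2). The algebra $H$ is the polynomial ring on the elements $\Lambda_{i,r}$, $r\ge1$, defined by
\[
1+\sum_{r\ge1}\Lambda_{i,r}z^r=\exp\sum_{j\ge1}\frac{(-z)^j}{j}\,\al_i^\vee\T t^j .
\]
Let $\be=\wh{\si\al_i}$. Since $u$ is killed by the root vectors with real part $-\ov\be$, Garland's identity (\cite{G}, \cite[Lemma 1.3]{CP}) reads $x_{\de-\be}^rx_\be^ru=(r!)^2\,u\cdot\Lambda_{i,r}$. Hence $A_{\si\la}$ is a quotient of $H/(\Lambda_{i,r}:r>m_i)$. This ring has Hilbert series $1/(q)_\la$. So does $A_{\si\la}$, by \eqref{E:main} and $[X^{\si\la}]E_\la^\si=1$. The two rings are therefore isomorphic for every $\si$, including $\si=\mathrm{id}$.

(1) Put $L_\si(C)=M_\si(C)/M_\si(C)H_+$, so that $L_\si(C_\la)=W_{\si\la}$. Proposition~\ref{P:wall} gives exact sequences
\[
L_{\si s_\al}(C)\to L_\si(C)\to L_\si(C')\to0 .
\]
The vector $\iota_\si\iota_{\si s_\al}(u)$ has degree $k\de$, so it lies in $uH_+$. Hence the first map factors through $L_{\si s_\al}(C')$. Comparing with \eqref{E:p}, we get $[L_\si(C)]\le p_\si(C)$ by induction.

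By the graded Nakayama lemma, lifting a homogeneous basis of $W_{\si\la}$ gives a surjection $W_{\si\la}\T A_{\si\la}\to\W_{\si\la}$ of $A_{\si\la}$-modules. The Hilbert series of its source is at most $p_\si(C_\la)/(q)_\la=[\W_{\si\la}]$. So it is an isomorphism, and moreover
\begin{equation}\label{E:local}
\ch W_{\si\la}=X^{\si\la}p_\si(C_\la)=E^\si_\la(X;q,0).
\end{equation}

(3) Choose a gallery from $C_\la$ to $C_{\la+\om_i}$. It has exactly one step with a simple root, and this step has type $(\al_i,m_i)$. It is the first step $C_\la\to C'$, because the walls bounding $C_\la=C_0-\la$ from below all belong to simple roots. By Lemma~\ref{L:qbg}(1) and Theorem~\ref{T:char}, both $\iota_\si$ and $\iota_{\si s_i}$ are injective for this step. Their composite is the required embedding, and its cokernel is filtered by $M_\si(C')$ and $M_{\si s_i}(C')$.

Consider a later step $C\to C''$, with root $\al$. If $\chi(\tau,\al)=0$, then $M_\tau(C)=M_\tau(C'')$. If $\chi(\tau,\al)=1$, then $\chi(\tau s_\al,\al)=0$, and we have an exact sequence
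\[
0\to M_{\tau s_\al}(C'')\to M_\tau(C)\to M_\tau(C'')\to0 .
\]
Thus the cokernel is filtered by modules $\W_{\tau(\la+\om_i)}$. There is one for each subsequence of the steps whose roots label a path from $\si$ in the quantum Bruhat graph, and $\tau$ is the end of that path.

Translation by $\la+\om_i$ turns our gallery into one from $C_{-\om_i}$ to $C_0$ with the same roots. So the number of subquotients is the value of $p_\si(C_{-\om_i})$ at $X=q=1$, which is $\dim W_{-\si\om_i}$ by \eqref{E:local}. This number is unchanged when $\si$ is replaced by $\si s_j$. For $j\ne i$ the weight stays the same, and for $j=i$ we use \eqref{E:p} at the first step. It therefore equals $\dim W_{-\om_i}$, which is $\dim W(\om_i)$ by the Chevalley involution.
\end{proof}

\section{Nonsymmetric $q$-Whittaker functions}\label{S:whitt}

In this section $\fg$ is simply-laced and $(\al,\al)=2$ for $\al\in\De$. We recall the definition of the $q$-Whittaker function and read off its coefficients from \eqref{E:kernel}.

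\subsection{Definition}
Let $Z$ be a second set of variables, with $(Z^\nu)^*=Z^{-\nu}$. The series part of Cherednik's basic hypergeometric function \cite{Ch1} is
\[
\Xi(Z,X)=\sum_{\la\in X_-}q^{(\la,\la)/2}\,v^{-(2\rho,\la)}\sum_{\nu\in W\la}\frac{E_\nu(Z)^*E_\nu(X)}{\pair{E_\nu}{E_\nu}},
\]
regarded as a formal series in a root of $q$. Let $\Gamma(Z^\nu)=v^{-(2\rho,\nu)}Z^\nu$ and $\si_Z(Z^\nu)=Z^{\si\nu}$. The nonsymmetric $q$-Whittaker function \cite[\S3.4]{CO} is
\[
\Omega(Z,X)=\frac1{\ga(Z)\ga(X)}\sum_{\si\in W}\Omega_\si e_\si,\qquad
\Omega_\si=\bigl(\Gamma\si_Z^{-1}\,\Xi\bigr)\big|_{v=0},
\]
where $\ga(X)=\sum_{\nu\in X}q^{(\nu,\nu)/2}X^\nu$. Its series part is $\sum_\si\Omega_\si e_\si$.

\subsection{Proof of Theorem~\ref{T:B}}
The inner sum in $\Xi$ equals $\sum_{\mu\in\Pi(\la)}Z^{-\mu}K_{\la,\mu}$, where
\[
K_{\la,\mu}=\sum_{\nu\in W\la}\bigl([X^\mu]E_\nu\bigr)^*\frac{E_\nu(X)}{\pair{E_\nu}{E_\nu}}.
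\]
Hence
\[
\Gamma\si_Z^{-1}\,\Xi=\sum_{\la\in X_-}q^{(\la,\la)/2}\sum_{\mu\in\Pi(\la)}v^{(2\rho,\,\si^{-1}\mu-\la)}\,Z^{-\si^{-1}\mu}K_{\la,\mu}.
\]
By Lemma~\ref{L:reg}, the $K_{\la,\mu}$ have coefficients in $\cO$. Since $\si^{-1}\mu-\la\in Q_+$, only the terms with $\mu=\si\la$ survive at $v=0$, and these are given by \eqref{E:kernel}. Thus
\begin{equation}\label{E:whitt}
\Omega_\si=\sum_{\la\in X_-}q^{(\la,\la)/2}Z^{-\la}\,\frac{E^\si_\la(X;q,0)}{\pair{E_\la}{E_\la}|_{v=0}} .
\end{equation}
By (M3) and \eqref{E:main}, the fraction is $\ch\W_{\si\la}$. \qed

\begin{rem}
Formula \eqref{E:whitt} uses only Lemmas~\ref{L:dual} and~\ref{L:reg}. Their proofs apply without change when $\Theta$ is formed from a dual untwisted affine root system. So we also recover the version of \eqref{E:whitt} proved for those systems in \cite{FMO}.
\end{rem}

\section{The $\fsl_2$-case}\label{S:A1}

For $\fg=\fsl_2$ every series in the proof of Theorem~\ref{T:char} is explicit. Let $W=\{\mathrm{id},s\}$ and write $X=X^\om$. The alcoves are the intervals $C_{-m\om}$, $m\ge0$, and we label them by $m$. The recursion \eqref{E:p} becomes
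\[
p_{\mathrm{id}}(m)=p_{\mathrm{id}}(m-1)+X^{2m}p_s(m-1),\qquad
p_s(m)=p_s(m-1)+q^mX^{-2m}p_{\mathrm{id}}(m-1).
\]
This is the $q$-Pascal rule. With $(q)_m=\prod_{j=1}^m(1-q^j)$, it gives
\[
b_{\mathrm{id}}(m)=\sum_{j=0}^m\frac{X^{2j}}{(q)_j(q)_{m-j}},\qquad
b_s(m)=\sum_{j=0}^m\frac{q^jX^{-2j}}{(q)_j(q)_{m-j}}.
\]
Proposition~\ref{P:wall} needs only Lemma~\ref{L:one} here, and yields the exact sequences
\begin{gather*}
\W_{m\om}\xrightarrow{u\mapsto e^mu}\W_{-m\om}\to\W_{-(m-1)\om}\to0,\\
\W_{-m\om}\xrightarrow{u\mapsto(f\T t)^mu}\W_{m\om}\to\W_{(m-1)\om}\to0 .
\end{gather*}
So $b_{\mathrm{id}}(m)-[\W_{-m\om}]$ is nonnegative and nondecreasing in $m$. By Euler's identity,
\[
\lim_{m\to\infty}b_{\mathrm{id}}(m)=\prod_{k\ge1}\frac1{1-q^k}\prod_{k\ge0}\frac1{1-q^kX^2}.
\]
This product counts the monomials in the $h\T t^k$, $k\ge1$, and the $e\T t^k$, $k\ge0$, so it is also the limit of $[\W_{-m\om}]$. The difference therefore vanishes for every $m$. The case of $\W_{m\om}$ is the same, with $X^2$ replaced by $qX^{-2}$.

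\end{document}
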